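\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lw}{{\textstyle \bigwedge}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[Finiteness for polynomial representations of the Witt algebra]{A short proof of the finiteness theorems for polynomial representations of the Witt algebra}
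\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam, Snowden, and Tosteson proved noetherianity and rationality of the Hilbert series for finitely generated polynomial representations of the Lie algebra of polynomial vector fields. We give a short, self-contained proof of both results. A single polarization lemma reduces noetherianity to a known fact about words, which we reprove. Rationality then follows from the same fact: replacing the polynomial ring by a Koszul complex turns the character into a polynomial, and interpolation between finitely many Koszul complexes recovers the character, with an explicit denominator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Polynomial representations of the Witt algebra usually have infinite length, and the enveloping algebra that acts on them is not noetherian. Nevertheless, Sam, Snowden, and Tosteson \cite{SST} showed that they obey two finiteness theorems familiar from graded commutative algebra. This paper proves those theorems using only linear algebra, the long exact homology sequence, and the K\"unneth formula.

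\subsection{Definitions}

Throughout, $\bk$ is a field of characteristic~0 and $n \ge 1$ is fixed. Put $\bV=\bk[x_1,\ldots,x_n]$ and $\fm=(x_1,\ldots,x_n)$. We write $\fW_n$ for the \defn{Witt algebra} $\mathrm{Der}_{\bk}(\bV)$, and $\fW_n^+$ for the subalgebra spanned by the derivations $g \frac{\partial}{\partial x_i}$ with $g \in \fm$. The \defn{polynomial representations} of either Lie algebra are the subquotients of direct sums of the modules $\bV^{\otimes e}$, $e \ge 0$.

The operators $x_i \frac{\partial}{\partial x_i}$ split a polynomial representation $M$ into weight spaces $M_{\alpha}$, $\alpha \in \bN^n$. If $M$ is finitely generated then it is a subquotient of a \emph{finite} sum of tensor powers, since lifts of its generators involve only finitely many summands. Its weight spaces are then finite dimensional, and its \defn{formal character} and \defn{Hilbert series} are
\begin{displaymath}
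\ch(M)=\sum_{\alpha \in \bN^n} \dim(M_{\alpha}) \, t_1^{\alpha_1} \cdots t_n^{\alpha_n}, \qquad
\rH_M(t)=\ch(M)(t,\ldots,t).
\end{displaymath}

\subsection{Main results}

Let $M$ be a finitely generated polynomial representation of $\fW_n$ or of $\fW_n^+$.

\begin{theorem} \label{thm:noeth}
Every subrepresentation of $M$ is finitely generated.
\end{theorem}

\begin{theorem} \label{thm:hilb}
Choose $d$ so that $M$ is a subquotient of a finite direct sum of modules $\bV^{\otimes e}$ with $e \le d$. Then
\begin{displaymath}
\ch(M) \cdot \prod_{i=1}^n \prod_{m=1}^d (1-t_i^m) \in \bZ[t_1,\ldots,t_n].
\end{displaymath}
In particular, $\rH_M(t)$ is a rational function with denominator $\prod_{m=1}^d (1-t^m)^n$.
\end{theorem}

These statements contain the main theorems of Sam--Snowden--Tosteson \cite[Theorems~1.3 and~1.4]{SST}. They also contain the refinement for formal characters \cite[Theorem~5.5]{SST}; see Remark~\ref{rmk:degree}.

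\subsection{Overview of proof}

It is enough to study $\fW_n^+$-submodules $M$ of finite sums of tensor powers of $\fm$; say $M \subset \fm^{\otimes d}$. Polarization shows that $M$ is spanned by the values on $\fm$ of a family $F$ of multilinear operations $A^{\otimes s} \to A^{\otimes d}$ that are defined for every commutative algebra $A$. We write $M=F(\fm)$. The operations are linear combinations of words in $d$ letters, and an argument with leading words gives Theorem~\ref{thm:noeth}.

For Theorem~\ref{thm:hilb}, we apply the same operations to the algebra $A$ obtained from $\fm$ by adjoining odd variables $\xi_1,\ldots,\xi_n$. Let $\Phi(t;u)$ be the signed character of $F(A)$, where $u_i$ records the degree in $\xi_i$. It has three properties:
\begin{itemize}
\item $\Phi(t;0)=\ch(M)$.
\item $\Phi$ has degree at most $d$ in each $u_i$, because $\xi_i^2=0$.
\item $\Phi(t;t_1^{j_1},\ldots,t_n^{j_n})$ is a polynomial for all $j_1,\ldots,j_n \ge 1$. Indeed, it is the Euler characteristic of $F(A)$ for the differential $\xi_i \mapsto x_i^{j_i}$, and noetherianity forces the homology to be finite dimensional.
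\end{itemize}
Lagrange interpolation in the variables $u_i$ now gives the theorem.

\subsection{Relation to other work}

We know of two earlier proofs.

The proof in \cite{SST} identifies polynomial representations of the infinite Witt algebra with modules over a category of finite sets, and realizes those of $\fW_n$ as a Serre quotient. Noetherianity then comes from a theorem of Sam--Snowden \cite{SS} on $\FS^{\op}$-modules. Rationality comes from Tosteson's theory of characters of $\FS^{\op}$-modules \cite{To}, followed by a computation with symmetric functions.

The link with $\FS^{\op}$-modules, which we keep, is due to \cite{SST}. We replace the equivalence of categories and the theory of specialization by Proposition~\ref{prop:polar}. That proposition is a form of the classical multilinearization of polynomial identities, and is close to the generation statements in \cite[\S\S 3.3, 4.2]{SST}. (We neither use nor reprove the equivalences themselves.) Proposition~\ref{prop:acc} and its proof by leading words are due to Sam--Snowden \cite[\S 8]{SS}; we give the proof in full. No result of \cite{To} is needed.

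The second proof is in the 2026 version of the paper of Feigin, Kanel-Belov, and Khoroshkin \cite{FKK}. For $n=1$, they work with tensor products of modules of densities. They show that the enveloping algebra produces multiplication by certain symmetric polynomials, composed with de~Rham differentials in the factors of weight zero. The Artin--Rees lemma then reduces the problem to the hyperplanes where a coordinate vanishes or two coordinates agree, and they induct on the number of factors. A further reduction handles $n>1$. They obtain the same denominator for $\rH_M(t)$, and their theorem covers arbitrary tensor fields and subalgebras of finite codimension, which we do not treat. The present argument needs no densities, no identities in the enveloping algebra, and no stratification, and it handles all $n$ at once.

As far as we know, the deduction of rationality from noetherianity in \S\ref{s:hilbert} is new. Two of its ingredients are not. Evaluating a module over an operad on differential graded algebras is standard; see Fresse \cite{Fr}. Explaining rationality for $\FS^{\op}$-modules by the vanishing of homology is the theme of \cite{To}, where the complexes come from posets and require their own vanishing theorems.

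\subsection{Outline}

Section~\ref{s:bg} contains what we need about words and $\FS^{\op}$-modules. Theorem~\ref{thm:noeth} is proved in \S\ref{s:noeth}, and Theorem~\ref{thm:hilb} in \S\ref{s:hilbert}.

\section{Background} \label{s:bg}

This section collects known material, with proofs.

\subsection{Words}

Consider words in the alphabet $[d]=\{1,\ldots,d\}$. A \defn{duplication} inserts a copy of one letter of a word anywhere to the right of that letter. Write $w \preceq w'$ if $w'$ is obtained from $w$ by zero or more duplications. The next lemma is a variant of Higman's lemma \cite{Hi}, and the method of proof is that of Nash-Williams \cite{NW}.

\begin{lemma} \label{lem:words}
In any infinite sequence of words $w_1,w_2,\ldots$ there are $i<j$ with $w_i \preceq w_j$.
\end{lemma}

\begin{proof}
Call a counterexample \defn{bad}, and suppose one exists. Build a bad sequence by choosing each $w_i$ as short as possible subject to $w_1,\ldots,w_i$ being the start of a bad sequence. The $w_i$ are distinct, so all but finitely many contain a repeated letter. Write each of these as $w_i=v_ia_iu_i$, where $v_i$ has distinct letters and $a_i$ is a letter occurring in $v_i$. There are finitely many possible pairs $(v_i,a_i)$, so one pair $(v,a)$ occurs for infinitely many indices $i_1<i_2<\cdots$. By minimality, the sequence
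\begin{displaymath}
w_1, \ \ldots, \ w_{i_1-1}, \ vu_{i_1}, \ vu_{i_2}, \ \ldots
\end{displaymath}
is not bad. Since $vu_{i_l} \preceq w_{i_l}$ and the original sequence is bad, we must have $vu_i \preceq vu_j$ for two of the chosen indices $i<j$. An inserted letter always has an equal letter to its left, so no letter of the prefix $v$ of $vu_j$ was inserted. Thus all the insertions take place to the right of $v$, and the same insertions turn $w_i=vau_i$ into $w_j=vau_j$. This is a contradiction.
\end{proof}

\subsection{$\FS^{\op}$-modules}

Let $\FS$ be the category whose objects are the sets $[s]$, $s \ge 0$, and whose morphisms are surjections. An \defn{$\FS^{\op}$-module} $F$ is a contravariant functor from $\FS$ to vector spaces. For $\omega \in F[s]$ and a surjection $f \colon [s'] \to [s]$, we write $\omega \circ f$ for the resulting element of $F[s']$.

Let $P_d[s]$ be the vector space with basis the surjections $w \colon [s] \to [d]$. Composition makes $P_d$ an $\FS^{\op}$-module. We identify $w$ with the word $w(1) \cdots w(s)$. A \defn{finite free} module is a finite direct sum of modules of the form $P_d$.

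\begin{proposition}[Sam--Snowden] \label{prop:acc}
The submodules of a finite free module satisfy the ascending chain condition. In particular, they are finitely generated.
\end{proposition}

\begin{proof}
The chain condition passes to finite direct sums, so consider $P_d$. For a submodule $F$, let $L(F)$ be the set of lexicographically leading words of the nonzero elements of the spaces $F[s]$. It contains exactly $\dim F[s]$ words of length $s$. Hence $F \subsetneq F'$ implies $L(F) \subsetneq L(F')$.

Fix $1 \le p<q \le s+1$. Inserting a copy of the $p$th letter in position $q$ is the map $w \mapsto w \circ f$ for a surjection $f \colon [s+1] \to [s]$. This map strictly preserves lexicographic order: two distinct words either already differ before position $q$, or receive the same new letter. Therefore $L(F)$ is closed under duplication.

Given a chain $F_1 \subsetneq F_2 \subsetneq \cdots$, choose $w_i \in L(F_{i+1}) \setminus L(F_i)$. By Lemma~\ref{lem:words}, we have $w_i \preceq w_j$ for some $i<j$. Then $w_j \in L(F_{i+1}) \subset L(F_j)$, a contradiction.
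\end{proof}

\subsection{Evaluation on algebras} \label{ss:eval}

Let $A$ be a commutative associative algebra, not necessarily unital. A surjection $w \colon [s] \to [d]$ gives a linear map
\begin{displaymath}
w_* \colon A^{\otimes s} \to A^{\otimes d}, \qquad
a_1 \otimes \cdots \otimes a_s \mapsto \Big( \prod_{w(l)=1} a_l \Big) \otimes \cdots \otimes \Big( \prod_{w(l)=d} a_l \Big).
\end{displaymath}
For a finite free module $P=\bigoplus_i P_{d_i}$, put $P(A)=\bigoplus_i A^{\otimes d_i}$. By linearity, each $\omega \in P[s]$ gives a map $\omega_* \colon A^{\otimes s} \to P(A)$. These maps commute with derivations of $A$ and satisfy $(\omega \circ f)_*=\omega_* f_*$. For a submodule $F \subset P$, define
\begin{displaymath}
F(A)=\sum_{s \ge 0} \ \sum_{\omega \in F[s]} \im(\omega_*) \ \subset \ P(A).
\end{displaymath}

The same definitions apply to a graded-commutative algebra, with the usual signs when odd elements are permuted. If $A$ is a differential graded-commutative algebra, then multiplication and the signed permutations of tensor factors are chain maps. So each $\omega_*$ is a chain map, and $F(A)$ is a subcomplex of $P(A)$.

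\section{Noetherianity} \label{s:noeth}

We now show that every $\fW_n^+$-submodule of $P(\fm)$ has the form $F(\fm)$, and deduce Theorem~\ref{thm:noeth}.

\subsection{Polarization}

Let $P$ be a finite free module and let $M \subset P(\fm)$ be a $\fW_n^+$-submodule. Put
\begin{displaymath}
F_M[s]=\{\omega \in P[s] \mid \omega_*(\fm^{\otimes s}) \subset M\}.
\end{displaymath}
Since $(\omega \circ f)_*=\omega_*f_*$, this defines a submodule $F_M$ of $P$.

\begin{proposition} \label{prop:polar}
We have $M=F_M(\fm)$.
\end{proposition}

\begin{proof}
By definition $F_M(\fm) \subset M$. Conversely, let $v \in M$ have weight $\alpha$, and write $x^{\alpha}=y_1 \cdots y_s$ with each $y_l \in \{x_1,\ldots,x_n\}$. A tensor product of nonconstant monomials of total weight $\alpha$ is obtained by distributing the $y_l$ surjectively among the tensor factors. Hence $v=\omega_*(y_1,\ldots,y_s)$ for some $\omega \in P[s]$, where we view $\omega_*$ as a multilinear map. Average $\omega$ over the permutations that fix the tuple $(y_1,\ldots,y_s)$. This does not change $v$, and it makes $\omega_*$ symmetric in its $l$th and $l'$th arguments whenever $y_l=y_{l'}$.

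We show by induction on $r$, for $0 \le r \le s$, that
\begin{displaymath}
\omega_*(g_1,\ldots,g_r,y_{r+1},\ldots,y_s) \in M \qquad \text{for all $g_1,\ldots,g_r \in \fm$.}
\end{displaymath}
For $r=0$ this element is $v$. Assume the claim for some $r<s$. Let $g \in \fm$ and $\delta=g \frac{\partial}{\partial y_{r+1}} \in \fW_n^+$. The Leibniz rule and the symmetry of $\omega_*$ give
\begin{align*}
\delta \, \omega_*(g_1,\ldots,g_r,y_{r+1},\ldots,y_s)
&= \sum_{l=1}^r \omega_*(g_1,\ldots,\delta g_l,\ldots,g_r,y_{r+1},\ldots,y_s) \\
&\qquad + c \, \omega_*(g_1,\ldots,g_r,g,y_{r+2},\ldots,y_s),
\end{align*}
where $c \ge 1$ is the number of $l>r$ with $y_l=y_{r+1}$. The left side and the sum lie in $M$ by the inductive hypothesis. Since $c \ne 0$ in $\bk$, the claim holds for $r+1$.

The case $r=s$ says that $\omega \in F_M[s]$, and so $v \in F_M(\fm)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noeth}} \label{ss:proof1}

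Let $M$ be a finitely generated polynomial representation of $\fW_n$ or $\fW_n^+$. It is a subquotient of a finite sum of modules $\bV^{\otimes e}$, say with $e \le d$. As a $\fW_n^+$-module, $\bV=\bk \oplus \fm$. Expanding the tensor powers, we see that $M$ is a $\fW_n^+$-subquotient of $P(\fm)$ for a finite free module $P=\bigoplus_i P_{d_i}$ with all $d_i \le d$.

The map $N \mapsto F_N$, from $\fW_n^+$-submodules of $P(\fm)$ to submodules of $P$, preserves inclusions. It is injective by Proposition~\ref{prop:polar}. Proposition~\ref{prop:acc} therefore gives the ascending chain condition for $\fW_n^+$-submodules of $P(\fm)$, and hence of $M$. Every $\fW_n$-submodule is a $\fW_n^+$-submodule, so the theorem follows for both Lie algebras. \qed

\section{Hilbert series} \label{s:hilbert}

Here we evaluate submodules of finite free modules on Koszul complexes, and deduce Theorem~\ref{thm:hilb}.

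\subsection{Koszul complexes}

Let $E$ be the graded vector space with basis $x_1,\ldots,x_n$ in homological degree~0 and $\xi_1,\ldots,\xi_n$ in homological degree~1. Let
\begin{displaymath}
A=\bigoplus_{s \ge 1} \Sym^s(E),
\end{displaymath}
with symmetric powers taken in the graded sense. Thus $\bk \oplus A=\bV \otimes \lw(\xi_1,\ldots,\xi_n)$.

Fix positive integers $j_1,\ldots,j_n$, and make $A$ a differential graded algebra by
\begin{equation} \label{eq:diff}
\partial x_i=0, \qquad \partial \xi_i=x_i^{j_i}.
\end{equation}
The complex $\bk \oplus A$ is the tensor product of the two-term complexes $\bk[x_i]\xi_i \to \bk[x_i]$, whose homology is $\bk[x_i]/(x_i^{j_i})$. By the K\"unneth formula, $A$ and all its tensor powers have finite dimensional homology. Hence so does $P(A)$ for every finite free $P$. The following proposition extends this to submodules.

\begin{proposition} \label{prop:homology}
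If $F$ is a submodule of a finite free module, then the total homology of $F(A)$ is finite dimensional.
\end{proposition}

We first prove a lemma.

\begin{lemma} \label{lem:exact}
Let $F$ be a submodule of a finite free module $P$. There are a finite free module $Q$, a submodule $G \subset Q$, and an exact sequence of complexes
\begin{displaymath}
0 \to G(A) \to Q(A) \to F(A) \to 0.
\end{displaymath}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:acc}, $F$ has finitely many generators $\omega_i \in F[s_i]$. Put $Q=\bigoplus_i P_{s_i}$, and let $G$ be the kernel of the surjection $Q \to F$ that sends $f \in P_{s_i}[s]$ to $\omega_i \circ f$. The maps $(\omega_i)_*$ define a chain map $Q(A) \to F(A)$. It remains to check exactness, and for this we may ignore the differential.

For any $\FS^{\op}$-module $N$, put
\begin{displaymath}
N\{E\}=\bigoplus_{s \ge 0} N[s] \otimes_{\bk[\fS_s]} E^{\otimes s},
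\end{displaymath}
where the symmetric group $\fS_s$ permutes tensor factors with signs. This is an exact functor of $N$, because $\bk[\fS_s]$ is semisimple. Consider the map
\begin{displaymath}
\theta \colon P\{E\} \to P(A), \qquad \omega \otimes e \mapsto \omega_*(e).
\end{displaymath}
The $\fS_s$-orbits of surjections $[s] \to [d]$ are indexed by the fiber sizes $m_1,\ldots,m_d \ge 1$, and the stabilizers are $\fS_{m_1} \times \cdots \times \fS_{m_d}$. Such an orbit contributes $\Sym^{m_1}(E) \otimes \cdots \otimes \Sym^{m_d}(E)$ to $P_d\{E\}$, and $\theta$ identifies this with the corresponding summand of $A^{\otimes d}$. Thus $\theta$ is an isomorphism for every finite free $P$.

In particular, $A^{\otimes s}$ is spanned by elements $f_*(e)$ with $f \colon [s'] \to [s]$ a surjection and $e \in E^{\otimes s'}$. Since $\omega_*(f_*(e))=\theta((\omega \circ f) \otimes e)$, the map $\theta$ carries $F\{E\}$ isomorphically onto $F(A)$. The same holds for $G \subset Q$. Under these isomorphisms, our sequence becomes $0 \to G\{E\} \to Q\{E\} \to F\{E\} \to 0$, which is exact.
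\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homology}]
We show that $H_p(F(A))$ is finite dimensional by induction on $p$, for all $F$ at once. It vanishes for $p<0$. Lemma~\ref{lem:exact} gives an exact sequence
\begin{displaymath}
H_p(Q(A)) \to H_p(F(A)) \to H_{p-1}(G(A)).
\end{displaymath}
The left term is finite dimensional because $Q$ is finite free, and the right term is finite dimensional by the inductive hypothesis. This completes the induction. Finally, $A^{\otimes d}$ is concentrated in homological degrees $0,\ldots,nd$, so the complex $F(A)$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hilb}}

As in \S\ref{ss:proof1}, $M$ is a $\fW_n^+$-subquotient of $P(\fm)$, where $P=\bigoplus_i P_{d_i}$ is finite free and all $d_i \le d$. Characters are additive in exact sequences, so we may assume that $M$ is a $\fW_n^+$-submodule of $P(\fm)$. By Proposition~\ref{prop:polar}, $M=F(\fm)$ for a submodule $F \subset P$.

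The maps $\omega_*$ preserve the degree in each of the $2n$ generators of $A$. So $F(A)$ is the direct sum of finite dimensional pieces $F(A)_{\alpha,\beta}$, of multidegree $\alpha \in \bN^n$ in the $x_i$ and $\beta \in \bN^n$ in the $\xi_i$. This graded space does not depend on the differential. Put
\begin{displaymath}
\Phi(t;u)=\sum_{\alpha,\beta} (-1)^{\beta_1+\cdots+\beta_n} \dim(F(A)_{\alpha,\beta}) \, t^{\alpha} u^{\beta},
\end{displaymath}
where $t=(t_1,\ldots,t_n)$ and $u=(u_1,\ldots,u_n)$. The part of $F(A)$ with $\beta=0$ is $F(\fm)$, so $\Phi(t;0)=\ch(M)$. Each $\xi_i$ occurs at most once in each of at most $d$ tensor factors, so $\Phi$ has degree at most $d$ in each $u_i$.

Let $j_1,\ldots,j_n \ge 1$. The differential \eqref{eq:diff} preserves the vector $\gamma=(\alpha_i+j_i\beta_i)_{1 \le i \le n}$, so it splits $F(A)$ into finite dimensional complexes indexed by $\gamma \in \bN^n$. The Euler characteristic of the complex indexed by $\gamma$ is the coefficient of $t^{\gamma}$ in $\Phi(t;t_1^{j_1},\ldots,t_n^{j_n})$. By Proposition~\ref{prop:homology}, all but finitely many of these complexes are exact. Hence
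\begin{equation} \label{eq:poly}
\Phi(t;t_1^{j_1},\ldots,t_n^{j_n}) \in \bZ[t_1,\ldots,t_n].
\end{equation}

We now interpolate. Define polynomials $c_1,\ldots,c_{d+1} \in \bZ[q]$ by
\begin{displaymath}
\sum_{j=1}^{d+1} c_j(q) z^j=z \prod_{m=1}^d (z-q^m).
\end{displaymath}
Setting $z=q^b$ shows that $\sum_j c_j(q) q^{jb}$ equals $\prod_{m=1}^d (1-q^m)$ for $b=0$, and vanishes for $1 \le b \le d$. Applying this to each monomial $u^{\beta}$ of $\Phi$, with $q=t_i$ and $b=\beta_i$, we obtain
\begin{equation} \label{eq:interp}
\sum_{j_1,\ldots,j_n=1}^{d+1} c_{j_1}(t_1) \cdots c_{j_n}(t_n) \, \Phi(t;t_1^{j_1},\ldots,t_n^{j_n})
= \ch(M) \cdot \prod_{i=1}^n \prod_{m=1}^d (1-t_i^m).
\end{equation}
The left side is a polynomial by \eqref{eq:poly}. Setting every $t_i$ equal to a single variable gives the statement about the Hilbert series. \qed

\begin{remark} \label{rmk:degree}
In \cite[Theorem~5.5]{SST}, the bound $m \le d$ is stated for a finitely generated subquotient $M$ of a polynomial $\fW_n^+$-module $N$ generated in degrees $\le d$. Theorem~\ref{thm:hilb} applies with this $d$. Indeed, we may assume that $N$ is generated by finitely many weight vectors of degree $\le d$. Write $N$ as a subquotient of some $P(\fm)$, and lift each generator to a weight vector $v$, of degree $s \le d$. The proof of Proposition~\ref{prop:polar} shows that the submodule generated by $v$ is the image of a map $\omega_* \colon \fm^{\otimes s} \to P(\fm)$. So $N$ is a quotient of a finite sum of modules $\fm^{\otimes s} \subset \bV^{\otimes s}$ with $s \le d$.
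\end{remark}

\subsection{An example}

Take $n=1$ and $d=2$, and let $F \subset P_2$ consist of the elements fixed by exchanging the two letters. Then $M=F(\fm) \cong \Sym^2(\fm)$ and $F(A) \cong \Sym^2(A)$. For the differential $\partial \xi=x^j$, the homology of $F(A)$ is $\Sym^2(\fm/\fm^j)$. Therefore
\begin{displaymath}
\Phi(t;t)=0, \qquad \Phi(t;t^2)=t^2, \qquad \Phi(t;t^3)=t^2+t^3+t^4.
\end{displaymath}
Here $(c_1,c_2,c_3)=(t^3,-t-t^2,1)$, and \eqref{eq:interp} reads
\begin{displaymath}
(1-t)(1-t^2) \, \rH_M(t)=-(t+t^2)t^2+(t^2+t^3+t^4)=t^2.
\end{displaymath}
This agrees with the description of $M$ as the space of symmetric polynomials in $x$ and $y$ that are divisible by $xy$.

\begin{thebibliography}{FKK}

\bibitem[FKK]{FKK}
B.~Feigin, A.~Kanel-Belov, A.~Khoroshkin. On Noetherianity of tensor modules and homology of subalgebras of vector fields. arXiv:2211.08510, revised version, 2026.

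\bibitem[Fr]{Fr}
B.~Fresse. \emph{Modules over operads and functors}. Lecture Notes in Math.\ 1967, Springer, 2009. arXiv:0704.3090.

\bibitem[Hi]{Hi}
G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc.\ London Math.\ Soc.} (3) \textbf{2} (1952), 326--336.

\bibitem[NW]{NW}
C.~St.~J.~A.~Nash-Williams. On well-quasi-ordering finite trees. \emph{Proc.\ Cambridge Philos.\ Soc.} \textbf{59} (1963), 833--835.

\bibitem[SS]{SS}
S.~V~Sam, A.~Snowden. Gr\"obner methods for representations of combinatorial categories. \emph{J.\ Amer.\ Math.\ Soc.} \textbf{30} (2017), 159--203.

\bibitem[SST]{SST}
S.~V~Sam, A.~Snowden, P.~Tosteson. Polynomial representations of the Witt Lie algebra. arXiv:2210.00399.

\bibitem[To]{To}
P.~Tosteson. Categorifications of rational Hilbert series and characters of $\FS^{\op}$ modules. arXiv:2105.01711.

\end{thebibliography}

\end{document}
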